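\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\var}{\mathrm{var}}
\newcommand{\ind}[1]{\mathbf 1_{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nt}{\widetilde N}

\title{On the strong law of large numbers for graphex processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly when the number of nodes of a graphex process is asymptotically equivalent to its mean. For every integrable graphon we give necessary and sufficient conditions, both for convergence in probability and for almost sure convergence, and we show that the degree counts then obey the same law. In the sparse regime with power-law behaviour, the almost sure criterion is the convergence of a single integral. When this integral diverges, the ratio of the number of nodes to its mean is almost surely unbounded. This replaces the technical assumption in the main theorem of Caron, Panero and Rousseau by a sharp one. Examples show that their assumption cannot simply be removed, and that the integral test is not sufficient in the almost dense regime.
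\end{abstract}

\section{Introduction}

Graphex processes \citep{CF,VR15,BCCH} extend graphon models to sparse networks. They are built from a symmetric measurable function $W:\R_+^2\to[0,1]$ and a unit-rate Poisson process $(\theta_i,\vartheta_i)_{i\ge1}$ on $\R_+^2$. Points $i\le j$ are joined independently with probability $W(\vartheta_i,\vartheta_j)$. The graph $\mathcal G_\alpha$ of size $\alpha$ is obtained by keeping the points with $\theta_i\le\alpha$ and discarding the isolated ones. Its number of nodes $N_\alpha$ is random. Statements about sparsity and degree distributions therefore rest on a law of large numbers for $N_\alpha$ and for the number $\Nt_{\alpha,j}$ of nodes of degree at least $j$.

To our knowledge, the best almost sure result is due to \citet[Theorem 4]{CPR}. Set
\[
\mu(x)=\int_0^\infty W(x,y)\,dy,\qquad \nu(x,y)=\int_0^\infty W(x,z)W(y,z)\,dz .
\]
They assume that $\mu^{-1}$ is regularly varying at zero with index $-\sigma\in[-1,0]$. They also assume that, for all $x,y$ larger than some $x_0$ with $\mu(x_0)>0$,
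\begin{equation}\label{eq:CPR}
\nu(x,y)\le C\mu(x)^a\mu(y)^a,\qquad
\begin{cases}a>\max(1/2,\sigma)&\text{if }\sigma<1,\\ a=1&\text{if }\sigma=1.\end{cases}
\end{equation}
They conclude that $N_\alpha\sim\E N_\alpha$ and $\Nt_{\alpha,j}\sim\E\Nt_{\alpha,j}$ almost surely.

Condition \eqref{eq:CPR} comes from a variance bound, and it is far from necessary. We identify the exact conditions. The results are the following.
\begin{itemize}
\item[(i)] In the power-law regime $\sigma\in(0,1)$, let $r(y)$ be the solution of $r=\int_r^\infty W(x,y)\,dx$. The conclusion above holds if and only if
\begin{equation}\label{eq:test}
\int_{\{r>1\}}\frac{dy}{\mu(r(y))}<\infty .
\end{equation}
Otherwise $\limsup N_\alpha/\E N_\alpha=\infty$ almost surely. For $\mu(x)\asymp x^{-1/\sigma}$, this is the moment condition $\int_{\{r>1\}}r^{1/\sigma}<\infty$.
\item[(ii)] For an arbitrary integrable graphon, with no monotonicity or regular variation, we give deterministic necessary and sufficient conditions for the weak law and for the strong law.
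\item[(iii)] A law of large numbers for $N_\alpha$ always implies one for the degree counts.
\item[(iv)] In \eqref{eq:CPR}, any $a>1/2$ suffices for every $\sigma<1$. Even a logarithmic gain over the trivial bound $a=1/2$ suffices, and for $\sigma\in(0,1)$ we find the critical power of the logarithm.
\end{itemize}

Section~\ref{sec:not} introduces the notations and assumptions. Section~\ref{sec:gen} treats general graphons, and Section~\ref{sec:rv} derives the integral test and simple sufficient conditions. Related work is discussed in Section~\ref{sec:rel} and examples are given in Section~\ref{sec:ex}. The Appendix deals with loops and states the standard results that we use.

We write $X_\alpha\sim Y_\alpha$ when $X_\alpha/Y_\alpha\to1$, and $X_\alpha\lesssim Y_\alpha$ when this ratio is eventually bounded. The symbol $\asymp$ stands for bounds in both directions. Sets and functions are measurable, and $|A|$ is the Lebesgue measure of $A$.

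\section{Notations and Assumptions}\label{sec:not}

\subsection{Notations}

Throughout, $0<\iint W(x,y)\,dx\,dy<\infty$ and $\int W(x,x)\,dx<\infty$. We write $N_{\alpha,j}$ for the number of nodes of degree $j$, where a loop counts once. Let
\[
\Phi(\alpha)=\int_0^\infty(1-e^{-\alpha\mu(x)})\,dx .
\]
In the absence of loops, $\E N_\alpha=\alpha\Phi(\alpha)$. The function $\Phi$ is increasing, and $\Phi(\alpha)/\alpha$ is decreasing.

At size $\alpha$ we divide the parameters into \emph{light} and \emph{heavy} ones:
\[
L_\alpha=\{x:\mu(x)\le1/\alpha\},\qquad H_\alpha=\{x:\mu(x)>1/\alpha\}.
\]
For $B\subset\R_+$, define
\[
h_\alpha^B(y)=\frac1{\Phi(\alpha)}\int_{L_\alpha\setminus B}W(x,y)\,dx,\qquad h_\alpha=h_\alpha^{\emptyset}.
\]
Thus $h_\alpha(y)$ is the mean number of light neighbours of a node with parameter $y$, as a fraction of $\alpha\Phi(\alpha)$. We call it the \emph{influence} of $y$, and we informally call influential nodes \emph{hubs}. The influence is non-increasing in $\alpha$. Since $\min(1,u)\le2(1-e^{-u})$,
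\begin{equation}\label{eq:basic}
|H_\alpha|+\alpha\int_{L_\alpha}\mu(x)\,dx\le2\Phi(\alpha),\qquad \alpha\int h_\alpha(y)\,dy\le2 .
\end{equation}
We also set
\[
\rho_\eps(\alpha)=\alpha\,|\{h_\alpha>\eps\}|\le 2/\eps,\qquad \Sigma(\eps)=\sum_{k\ge0}\rho_\eps(2^k).
\]

\subsection{Assumptions}

The first assumption is the regular variation hypothesis of \citet{CPR}. It is not needed for Theorem~\ref{th:main}.

\begin{assumption}[Regular variation]\label{A:rv}
The function $\mu$ is non-increasing, and $\mu^{-1}(t)=\inf\{x>0:\mu(x)\le t\}$ satisfies $\mu^{-1}(t)\sim t^{-\sigma}\ell(1/t)$ as $t\to0$, with $\sigma\in[0,1]$ and $\ell$ slowly varying.
\end{assumption}

Under Assumption~\ref{A:rv}, $\Phi$ is regularly varying with index $\sigma$. If $\sigma<1$, then $\E\Nt_{\alpha,j}\asymp\E N_\alpha$ for each $j$. If $\sigma\in(0,1)$, then $\mu$ is regularly varying at infinity with index $-1/\sigma$, and
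\begin{equation}\label{eq:means}
\Phi(\alpha)\sim\Gamma(1-\sigma)\mu^{-1}(1/\alpha),\qquad
\E N_{\alpha,j}\sim\frac{\sigma\Gamma(j-\sigma)}{j!}\alpha^{1+\sigma}\ell(\alpha).
\end{equation}
For these facts see \citet[Theorem 3 and Lemma B.2]{CPR} and \citet{GHP}.

The next assumption says that hubs make a negligible contribution to the mean.

\begin{assumption}[Lindeberg condition]\label{A:weak}
For every $\eps>0$, $\ \alpha\int_{\{h_\alpha>\eps\}}h_\alpha(y)\,dy\to0$ as $\alpha\to\infty$.
\end{assumption}

The graph has too many nodes when $m$ hubs of influence $\eps/m$ arrive early, unless their neighbours are confined to a small set $B$. This leads us to define
\[
q_\eps(\alpha)=\inf_{B:\,|B|\le\eps\Phi(\alpha)}\ \sup_{m=1,2,\dots}\ \Big(\min\Big\{\frac1e,\ \frac{\alpha}{m}\,\big|\{h^B_\alpha>\eps/m\}\big|\Big\}\Big)^m .
\]

\begin{assumption}[No early hubs]\label{A:up}
For every $\eps>0$, $\ \sum_{k\ge0}q_\eps(2^k)<\infty$.
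\end{assumption}

We will use the bounds
\begin{equation}\label{eq:qrho}
\min\{e^{-1},\rho_{2\eps}(\alpha)\}\le q_\eps(\alpha)\le\sum_{m\ge1}e^{1-m}\rho_{\eps/m}(\alpha).
\end{equation}
The first follows from the term $m=1$ and $h_\alpha\le h_\alpha^B+\eps$. The second follows from the choice $B=\emptyset$.

The graph has too few nodes when many heavy nodes rely on a set $A$ of parameters that has not yet been sampled. With $\inf\emptyset=\infty$, define
\[
C_\alpha(A)=\Big\{x\in H_\alpha:\int_{A^c}W(x,y)\,dy\le\frac1{2\alpha}\Big\},\qquad
\kappa_\eps(\alpha)=\inf\big\{\alpha|A|:\ |C_\alpha(A)|\ge\eps\Phi(\alpha)\big\}.
\]

\begin{assumption}[No late hubs]\label{A:low}
For every $\eps>0$, $\ \sum_{k\ge0}\exp\{-\kappa_\eps(2^k)\}<\infty$.
\end{assumption}

Note that
\begin{equation}\label{eq:cut}
|A|\ge\int_AW(x,y)\,dy\ge\mu(x)/2\qquad\text{for }x\in C_\alpha(A).
\end{equation}

\section{Asymptotic behaviour of the number of nodes and degree counts}\label{sec:gen}

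\subsection{Statement of the result}

\begin{theorem}\label{th:main}
Let $W$ be any graphon as in Section~\ref{sec:not}.
\begin{itemize}
\item[(a)] $N_\alpha/\E N_\alpha\to1$ in probability if and only if Assumption~\ref{A:weak} holds.
\item[(b)] $N_\alpha/\E N_\alpha\to1$ almost surely if and only if Assumptions~\ref{A:up} and~\ref{A:low} hold.
\item[(c)] If $N_\alpha/\E N_\alpha\to1$ in either sense, then $(\Nt_{\alpha,j}-\E\Nt_{\alpha,j})/\E N_\alpha\to0$ in the same sense, for every $j\ge1$.
\end{itemize}
\end{theorem}

Under Assumption~\ref{A:rv} with $\sigma<1$, part (c) reads $\Nt_{\alpha,j}\sim\E\Nt_{\alpha,j}$. Neither assumption in (b) implies the other; see Section~\ref{sec:exzero}.

By Lemma~\ref{lem:loops}, loops affect none of these statements. In the proofs we therefore assume that $W(x,x)=0$.

\subsection{Reduction to a coverage functional}

Let $\eta_\alpha=\sum_i\ind{\theta_i\le\alpha}\delta_{\vartheta_i}$, a Poisson process of rate $\alpha$. For a configuration $\eta$ and a function $w:\R_+\to[0,1]$, set
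\[
\pi_x(\eta)=\prod_{y\in\eta}\{1-W(x,y)\},\qquad F_w(\eta)=\int w(x)\{1-\pi_x(\eta)\}\,dx .
\]
We write $F_S$ when $w=\ind S$, and we put $V_\alpha=F_{\R_+}(\eta_\alpha)$. Since $\E\pi_x(\eta_\alpha)=e^{-\alpha\mu(x)}$, we have $\E V_\alpha=\Phi(\alpha)$. For any two configurations,
\begin{equation}\label{eq:add}
0\le F_w(\xi+\eta)-F_w(\xi)=F_{w\pi(\xi)}(\eta)\le\sum_{y\in\eta}\int w(x)W(x,y)\,dx .
\end{equation}
We write $D_yG(\eta)=G(\eta+\delta_y)-G(\eta)$.

\begin{lemma}\label{lem:dec}
We have $\E(N_\alpha-\alpha V_\alpha)^2\le2\alpha\Phi(\alpha)$. Consequently, $N_\alpha/\E N_\alpha\to1$ in probability, or almost surely, if and only if $V_\alpha/\Phi(\alpha)\to1$ in the same sense.
\end{lemma}

\begin{proof}
Let $N$ count the nodes with $\vartheta_i\le R$, and let $V=F_{[0,R]}(\eta_\alpha)$. Write $W=W(x,y)$ and $\pi_x=\pi_x(\eta_\alpha)$. With integrals over $[0,R]^2$, the Mecke formula gives
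\begin{align*}
\E N(N-1)&=\alpha^2\iint\E\{W+(1-W)(1-\pi_x)(1-\pi_y)\},\\
\alpha\E NV&=\alpha^2\iint\E[(1-\pi_x)\{1-(1-W)\pi_y\}].
\end{align*}
Also $\E V^2=\iint\E(1-\pi_x)(1-\pi_y)$. Expanding the square and using the symmetry of $W$,
\[
\E(N-\alpha V)^2=\E N+\alpha^2\iint W\,\E(\pi_x\pi_y)\le\alpha\Phi(\alpha)+\alpha^2\int\mu e^{-\alpha\mu}\le2\alpha\Phi(\alpha).
\]
Let $R\to\infty$ and apply Fatou's lemma.

It follows that $N_\alpha/\E N_\alpha-V_\alpha/\Phi(\alpha)\to0$ in probability, and almost surely along $\alpha=n^2$ and along $\alpha=2^k$. Both $N_\alpha$ and $V_\alpha$ are non-decreasing, and their means at $n^2$ and $(n+1)^2$ are equivalent. So for each of them, the strong law along $n^2$ is equivalent to the full strong law.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}(a)}

Sufficiency is the case $w=1$ of the next lemma. The uniformity in $w$ is needed later.

\begin{lemma}\label{lem:unif}
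Under Assumption~\ref{A:weak},
\[
\omega(\alpha):=\frac1{\Phi(\alpha)}\sup_{0\le w\le1}\E|F_w(\eta_\alpha)-\E F_w(\eta_\alpha)|\to0 .
\]
\end{lemma}

\begin{proof}
Fix $K>1$ and $\eps>0$. Let $s=\alpha/K$ and $w'=w\ind{L_s}$, and let $\eta'$ be the restriction of $\eta_\alpha$ to $\{h_s\le\eps\}$. Write
\[
F_w(\eta_\alpha)=\int_{H_s}w-\int_{H_s}w(x)\pi_x(\eta_\alpha)\,dx+\{F_{w'}(\eta_\alpha)-F_{w'}(\eta')\}+F_{w'}(\eta').
\]
The first integral is deterministic. The second is non-negative, with mean at most $2e^{-K}\Phi(s)$. By \eqref{eq:add}, the term in braces is non-negative, with mean at most $K\Phi(s)\,s\int_{\{h_s>\eps\}}h_s=o(\Phi(s))$. By \eqref{eq:poincare} and \eqref{eq:basic}, the last term has variance at most
\[
\Phi(s)^2Ks\int_{\{h_s\le\eps\}}h_s^2\le2K\eps\,\Phi(s)^2 .
\]
Hence $\limsup\omega(\alpha)\le4e^{-K}+\sqrt{2K\eps}$. Let $\eps\to0$ and then $K\to\infty$.
\end{proof}

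Conversely, suppose that $V_\alpha/\Phi(\alpha)\to1$ in probability. These variables are non-negative with mean one, so they also converge in $L^1$. Let $A=\{h_\alpha>\eps\}$ and $\mu_A(x)=\int_AW(x,y)\,dy$. The event $\{\eta_\alpha(A)=0\}$ has probability at least $e^{-2/\eps}$, and
\[
\Phi(\alpha)-\E\{V_\alpha\mid\eta_\alpha(A)=0\}=\int e^{-\alpha\mu}(e^{\alpha\mu_A}-1)\ge e^{-1}\alpha\int_{L_\alpha}\mu_A=e^{-1}\Phi(\alpha)\,\alpha\int_Ah_\alpha .
\]
Therefore $\alpha\int_Ah_\alpha\le e^{1+2/\eps}\,\E|V_\alpha/\Phi(\alpha)-1|\to0$. \qed

\subsection{Proof of Theorem~\ref{th:main}(b): sufficiency}\label{sec:suff}

In this subsection and the next, $s=2^k$ and $k\to\infty$.

\begin{lemma}\label{lem:upweak}
Assumption~\ref{A:up} implies Assumption~\ref{A:weak}.
\end{lemma}

\begin{proof}
Fix $\eps>0$ and let $A_k=\{h_{2^k}>\eps\}$. These sets decrease, and $\rho_k:=2^k|A_k|$ is summable by \eqref{eq:qrho}. For $x\in L_{2^n}$ with $\mu(x)>0$, let $k(x)\ge n$ be the largest $k$ such that $x\in L_{2^k}$. Then $|A_{k(x)}|\le2\mu(x)\rho_{k(x)}$.

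For each such $x$, split $A_n$ into $A_{k(x)}$ and the sets $A_{k-1}\setminus A_k$ with $n<k\le k(x)$. This gives
\begin{align*}
\int_{L_{2^n}}\int_{A_n}W(x,y)\,dy\,dx
&\le2\sup_{k\ge n}\rho_k\int_{L_{2^n}}\mu+\sum_{k>n}\Phi(2^k)\int_{A_{k-1}\setminus A_k}h_{2^k}\\
&\le(4+2\eps)\frac{\Phi(2^n)}{2^n}\sum_{k\ge n}\rho_k .
\end{align*}
The last step uses \eqref{eq:basic}, the bound $h_{2^k}\le\eps$ outside $A_k$, and the monotonicity of $\Phi(\alpha)/\alpha$. This proves the claim along $\alpha=2^n$. It extends to all $\alpha$ because $h_\alpha$ is non-increasing in $\alpha$.
\end{proof}

\begin{lemma}[Light nodes]\label{lem:light}
Under Assumption~\ref{A:up}, for each $K\ge1$, almost surely
\[
F_{L_s}(\eta_{Ks})-\E F_{L_s}(\eta_{Ks})=o(\Phi(s)).
\]
\end{lemma}

\begin{proof}
Fix $\eps\in(0,1/16)$ and define $p=p_k$ by $e^{-p}=q_\eps(s)+2^{-k}$. Then $\sum_ke^{-p_k}<\infty$, and we may assume $p\ge2$. Choose $B$ with $|B|\le\eps\Phi(s)$ for which the supremum in $q_\eps(s)$ is less than $e^{-p}$, and put $g=h_s^B$. For $m\le p$ we have $e^{-m}\ge e^{-p}$, so the minimum is attained by its second argument. Hence
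\begin{equation}\label{eq:gtail}
s|\{g>\eps/m\}|\le me^{-p/m}\qquad\text{for all integers }1\le m\le p .
\end{equation}

Let $\eta'$ be the restriction of $\eta_{Ks}$ to $\{g\le\eps\}$, and let $X=F_{L_s\setminus B}(\eta')/\Phi(s)$. By \eqref{eq:gtail} with $m=1$ and the Borel--Cantelli lemma, almost surely $\eta'=\eta_{Ks}$ for large $k$. The non-negative variable $F_{L_s}(\eta_{Ks})/\Phi(s)-X$ is then at most $\eps$. Its mean is at most $\eps+o(1)$, by \eqref{eq:add}, the bound $g\le h_s$ and Lemma~\ref{lem:upweak}.

It remains to control $X$. Let $\varphi(u)=e^u-1-u$, $\lambda=p/\sqrt\eps$ and $v=pg/\eps$, so that $\lambda g=\sqrt\eps\,v\le v/4$. On $\{v\le2\}$ we have $\varphi(\lambda g)\le\eps v^2\le2pg$. For an integer $i$ with $2\le i\le p$, apply \eqref{eq:gtail} with $m=\lceil p/i\rceil\le2p/i$ to obtain $s|\{v>i\}|\le pe^{-i/2}$. Since $\{g\le\eps\}=\{v\le p\}$,
\[
s\int_{\{g\le\eps\}}\varphi(\lambda g)\le4p+p\sum_{i\ge2}e^{(i+1)/4-i/2}\le8p .
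\]
As $0\le D_yX\le g(y)$, inequality \eqref{eq:bennett} and Markov's inequality give
\[
\Prob\{|X-\E X|>(8K+1)\sqrt\eps\}\le2e^{-p}.
\]
Apply the Borel--Cantelli lemma and let $\eps\to0$.
\end{proof}

\begin{lemma}[Heavy nodes]\label{lem:heavy}
Suppose that Assumption~\ref{A:low} holds. Let $\eps\in(0,1)$ and $K\ge4\log(4e/\eps)$. Then almost surely, for large $k$,
\[
U:=\frac1{\Phi(s)}\int_{H_s}\pi_x(\eta_{Ks})\,dx\le\eps .
\]
\end{lemma}

\begin{proof}
Let $\beta=\eps/(2e)$ and $\kappa=\min\{\kappa_\beta(s),s\}$. Then $e^{-\kappa}$ is summable in $k$, and we may assume $\kappa\ge1$. For $\mathbf x\in H_s^n$, put
\[
g_{\mathbf x}(y)=1-\prod_{i\le n}\{1-W(x_i,y)\},\qquad G(\mathbf x)=s\int g_{\mathbf x}(y)\,dy .
\]
Then $\E U^n=\Phi(s)^{-n}\int_{H_s^n}e^{-KG(\mathbf x)}d\mathbf x$. Let $Z_n$ be the contribution of $\{G<\kappa/2\}$ to this expression, with $Z_0=1$.

Suppose that $G(\mathbf x)<\kappa/2$. The set $A=\{g_{\mathbf x}>1/2\}$ satisfies $s|A|<\kappa$, so $|C_s(A)|<\beta\Phi(s)$. Appending a point $x$ to $\mathbf x$ never decreases $G$. If $x\in H_s\setminus C_s(A)$, it increases $G$ by
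\[
s\int W(x,y)\{1-g_{\mathbf x}(y)\}\,dy\ge\frac s2\int_{A^c}W(x,y)\,dy\ge\frac14 .
\]
Since $|H_s|\le2\Phi(s)$, we obtain $Z_{n+1}\le(\beta+2e^{-K/4})Z_n\le(\eps/e)Z_n$. Therefore
\[
\E U^n\le(\eps/e)^n+2^ne^{-K\kappa/2}.
\]
With $n=\lceil\kappa\rceil\le2\kappa$, Markov's inequality gives
\[
\Prob(U>\eps)\le e^{-\kappa}+(2/\eps)^{2\kappa}\{\eps/(4e)\}^{2\kappa}\le2e^{-\kappa},
\]
which is summable.
\end{proof}

Now fix $c>0$ and $\eps\in(0,1)$. Take $K=c2^n\ge4\log(4e/\eps)$ with $n$ an integer. We have
\begin{equation}\label{eq:split}
V_{Ks}-\Phi(Ks)=F_{L_s}(\eta_{Ks})-\E F_{L_s}(\eta_{Ks})-\Phi(s)(U-\E U),
\end{equation}
and $\E U\le2e^{-K}\le\eps$. By Lemmas~\ref{lem:light} and~\ref{lem:heavy}, almost surely $\limsup|V_\alpha/\Phi(\alpha)-1|\le\eps$ along $\alpha=c2^k$. Thus $V_\alpha/\Phi(\alpha)\to1$ almost surely along each of these sequences, and hence along $(2^{k/l})_k$ for every integer $l\ge1$. By monotonicity, every limit point of $V_\alpha/\Phi(\alpha)$ lies in $[2^{-1/l},2^{1/l}]$. Let $l\to\infty$ and apply Lemma~\ref{lem:dec}. \qed

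\subsection{Proof of Theorem~\ref{th:main}(b): necessity}

Suppose that $V_\alpha/\Phi(\alpha)\to1$ almost surely. By part (a), Assumption~\ref{A:weak} holds and Lemma~\ref{lem:unif} applies.

\paragraph{Necessity of Assumption~\ref{A:low}.}
Suppose that the series diverges for some $\eps$, which we may take less than one. We only consider indices $k$ with $\kappa_\eps(s)<\infty$. Choose $A_k$ such that $|C_s(A_k)|\ge\eps\Phi(s)$ and $b_k:=s|A_k|\le\kappa_\eps(s)+1$. The events $E_k=\{\eta_s(A_k)=0\}$ satisfy $\sum_k\Prob(E_k)=\infty$, and
\[
\E(V_s\mid E_k)\le\Phi(s)-(e^{-1/2}-e^{-1})\eps\Phi(s)\le(1-\eps/5)\Phi(s).
\]
Let $\Gamma_k=E_k\cap\{V_s\le(1-\eps/10)\Phi(s)\}$. Markov's inequality gives $\Prob(\Gamma_k)\ge(\eps/10)\Prob(E_k)$.

For $j<k$, the event $E_k$ forces $(2^j,2^k]\times A_k$ to be empty, which is independent of $E_j$. Distinguishing the cases $b_k\le2^{k-j}$ and $b_k>2^{k-j}$, we find
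\[
\Prob(E_j\cap E_k)\le\Prob(E_j)e^{-(1-2^{j-k})b_k}\le e\,\Prob(E_j)\Prob(E_k)+\Prob(E_j)e^{1-2^{k-j}}.
\]
Hence $\sum_{j,k\le n}\Prob(\Gamma_j\cap\Gamma_k)\lesssim\{\sum_{k\le n}\Prob(\Gamma_k)\}^2$. By \eqref{eq:KS}, infinitely many $\Gamma_k$ occur with positive probability. This is a contradiction.

\paragraph{Necessity of Assumption~\ref{A:up}.}
Put
\[
X(\eta)=F_{L_s}(\eta)/\Phi(s),\qquad \bar X=\E X(\eta_s),\qquad u_k(\beta)=\Prob\{X(\eta_s)>\bar X+\beta\}.
\]
We first show that these probabilities are summable. We then construct the set $B$ from an exponentially tilted law.

\medskip\noindent\emph{Step 1: $\sum_ku_k(\beta)<\infty$ for every $\beta>0$.}
The processes $\xi_k=\eta_{2s}-\eta_s$ are independent, and $\xi_k$ has the law of $\eta_s$. With $w=e^{-s\mu}-e^{-1}\ind{L_s}\in[0,1]$,
\[
\E(V_{2s}\mid\xi_k)=\Phi(s)+e^{-1}\Phi(s)X(\xi_k)+F_w(\xi_k).
\]
Let $E_k=\{\E(V_{2s}\mid\xi_k)>\Phi(2s)+\beta\Phi(s)/3\}$. This event contains the intersection of the two increasing events
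\[
\{X(\xi_k)>\bar X+\beta\},\qquad\{F_w(\xi_k)\ge\E F_w(\xi_k)-\beta\Phi(s)/30\}.
\]
By Lemma~\ref{lem:unif} and the Harris inequality, $\Prob(E_k)\ge u_k(\beta)/2$ for large $k$.

Let $\Gamma_k=\{V_{2s}>\Phi(2s)+\beta\Phi(s)/4\}$. By \eqref{eq:add}, $V_{2s}=F_{\R_+}(\xi_k)+F_{\pi(\xi_k)}(\eta_s)$. Applying Lemma~\ref{lem:unif} conditionally on $\xi_k$ gives $\Prob(\Gamma_k\cap E_k)\ge\Prob(E_k)/2$ for large $k$. The event $\Gamma_k\cap E_k$ is independent of $(\xi_j)_{j>k}$. Decomposing according to the last $E_k$ that occurs, we get, for large $n\le n'$,
\[
\Prob\Big(\bigcup_{k=n}^{n'}\Gamma_k\Big)\ge\frac12\,\Prob\Big(\bigcup_{k=n}^{n'}E_k\Big).
\]
If $\sum_k u_k(\beta)=\infty$, the right-hand side tends to $1/2$ as $n'\to\infty$, because the $E_k$ are independent. Infinitely many $\Gamma_k$ then occur with probability at least $1/2$. Since $\Phi(s)\ge\Phi(2s)/2$, this is a contradiction.

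\medskip\noindent\emph{Step 2: $\Sigma(\beta)<\infty$ for every $\beta>0$.}
Let $A=\{h_s>\beta\}$. Assumption~\ref{A:weak} gives $s|A|\to0$. Restricting to configurations with exactly one point in $A$ and using the Mecke formula,
\[
u_k(\beta/4)\ge s\int_A\Prob\{X(\eta_s+\delta_y)>\bar X+\beta/4,\ \eta_s(A)=0\}\,dy .
\]
We have $X(\eta_s+\delta_y)=h_s(y)+F_w(\eta_s)/\Phi(s)$ with $w=\ind{L_s}\{1-W(\cdot,y)\}$. For $y\in A$, the mean of this variable is
\[
\bar X+\Phi(s)^{-1}\int_{L_s}W(x,y)e^{-s\mu(x)}dx\ge\bar X+\beta/e .
\]
By Lemma~\ref{lem:unif}, the integrand tends to one uniformly in $y\in A$. So $\rho_\beta(s)\le2u_k(\beta/4)$ for large $k$, and Step 1 applies.

\medskip\noindent\emph{Step 3: construction of $B$.}
Fix $\eps>0$ and let $\beta=\eps/60$. Define $p=p_k$ by $e^{-p}=u_k(\beta)+2^{-k}$, so that $\sum_ke^{-p_k}<\infty$. From now on $k$ is large and all functionals are evaluated at $\eta_s$. Put
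\[
T=\min(X,\bar X+2\beta),\qquad\lambda=\frac p{6\beta},\qquad \frac{dQ}{d\Prob}=\frac{e^{\lambda T}}{\E e^{\lambda T}},\qquad\Omega=\{X\le\bar X+\beta\}.
\]
We have $\E T\ge\bar X-\omega(s)\ge\bar X-\beta$. Jensen's inequality therefore gives
\begin{equation}\label{eq:dens}
dQ/d\Prob\le e^{3\lambda\beta}=e^{p/2},\qquad Q(\Omega^c)\le e^{-p/2}.
\end{equation}

Define $B=\{x\in L_s:\E_Q\pi_x<1/4\}$. We claim that $|B|\le\eps\Phi(s)$. If not, take $B'\subset B$ with $|B'|=\eps\Phi(s)$, and write $X=X_1+X_2$ with $X_1=F_{B'}/\Phi(s)\in[0,\eps]$. Since $\E\pi_x\ge e^{-1}$ on $L_s$,
\[
\E_QX_1-\E X_1\ge\eps(e^{-1}-1/4)>6\beta .
\]
Both $X_2$ and $dQ/d\Prob$ are increasing functionals, so the Harris inequality gives
\[
Q(X_2<\E X_2-\beta)\le\Prob(X_2<\E X_2-\beta)\le\omega(s)/\beta .
\]
On $\Omega\cap\{X_2\ge\E X_2-\beta\}$ we have $X_1\le\E X_1+2\beta$. Hence
\[
\E_QX_1-\E X_1\le2\beta+\eps\{e^{-p/2}+\omega(s)/\beta\}.
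\]
The two bounds are incompatible for large $k$, which proves the claim.

\medskip\noindent\emph{Step 4: the tail of $g=h_s^B$.}
For $y$ with $0<g(y)<\infty$, let
\[
Y_y=\Phi(s)^{-1}\int_{L_s\setminus B}W(x,y)\pi_x\,dx .
\]
Then $0\le Y_y\le g(y)$ and $D_yX\ge Y_y$. We always have $D_yT\ge0$, and on $\Omega$
\[
D_yT\ge\min(\beta,Y_y)\ge\min\{\beta,g(y)\}\,Y_y/g(y).
\]
By \eqref{eq:dens} and the definition of $B$, $\E_Q(Y_y\ind\Omega)\ge(1/4-e^{-p/2})g(y)\ge g(y)/5$. Therefore
\[
\E_QD_yT\ge\min\{\beta,g(y)\}/5 .
\]

Let $60\le m\le p$, $A=\{g>\eps/m\}$ and $v=2p/m\ge2$. The set $A$ has finite measure, and $\lambda\E_QD_yT\ge v$ for almost every $y\in A$. The Mecke formula and Jensen's inequality give
\[
\E_Q\eta_s(A)=s\int_A\E_Qe^{\lambda D_yT}\,dy\ge s|A|e^v .
\]
In the other direction, by Jensen's inequality and \eqref{eq:dens},
\[
v\,\E_Q\eta_s(A)\le\log\E_Qe^{v\eta_s(A)}\le p/2+s|A|(e^v-1).
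\]
Combining the two gives $s|A|(v-1)e^v\le p/2$. Since $v-1\ge p/m$, we get $s|A|/m\le e^{-2p/m}$.

For this choice of $B$, the terms of the supremum in $q_\eps(s)$ with $60\le m\le p$ are thus at most $e^{-p}$. Those with $m>p$ are at most $e^{-m}\le e^{-p}$. Those with $m<60$ are at most $\rho_\beta(s)$. Hence $q_\eps(s)\le e^{-p_k}+\rho_\beta(s)$, which is summable by Steps 1 and 2. \qed

\subsection{Proof of Theorem~\ref{th:main}(c)}

Let $\mathcal F_\alpha$ be the $\sigma$-field generated by the infinite graph in which point $i$ carries only the mark $(\max(\theta_i,\alpha),\vartheta_i)$. These $\sigma$-fields decrease with $\alpha$. Given $\mathcal F_\alpha$, the labels $\theta_i\le\alpha$ are independent and uniform on $[0,\alpha]$. So for $z\in(0,1)$,
\begin{equation}\label{eq:sampling}
\E(N_{(1-z)\alpha}\mid\mathcal F_\alpha)=(1-z)\sum_{j\ge1}N_{\alpha,j}(1-z^j)=(1-z)^2\sum_{j\ge1}\Nt_{\alpha,j}z^{j-1}.
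\end{equation}
Put
\[
c_{\alpha,j}=\frac{\Nt_{\alpha,j}-\E\Nt_{\alpha,j}}{\E N_\alpha},\qquad
Y_\alpha=\frac{N_{(1-z)\alpha}-\E N_{(1-z)\alpha}}{\E N_\alpha}\,\ind{N_\alpha\le2\E N_\alpha}.
\]
Then $|Y_\alpha|\le2$. On the $\mathcal F_\alpha$-measurable event $\{N_\alpha\le2\E N_\alpha\}$, we have $|c_{\alpha,j}|\le2$ and
\[
\E(Y_\alpha\mid\mathcal F_\alpha)=(1-z)^2\sum_{j\ge1}c_{\alpha,j}z^{j-1}.
\]

Suppose that the strong law holds, so that $Y_n\to0$ almost surely along the integers. By reverse martingale convergence, for every $n_0$,
\[
\limsup_n|\E(Y_n\mid\mathcal F_n)|\le\E\Big(\sup_{n\ge n_0}|Y_n|\ \Big|\ \bigcap_n\mathcal F_n\Big).
\]
The right-hand side decreases to zero as $n_0\to\infty$; this is the reversed form of Hunt's lemma. Thus, almost surely, $\sum_jc_{n,j}z^{j-1}\to0$ for all rational $z\in(0,1)$. Any coordinatewise limit point of $(c_{n,j})_{j\ge1}$ is a bounded sequence whose power series vanishes at these $z$, so it is zero. Hence $c_{n,j}\to0$.

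The result extends to real $\alpha$ because $\Nt_{\alpha,j}$ is non-decreasing and $\E\Nt_{n+1,j}\le(1+1/n)^{j+1}\E\Nt_{n,j}$. The last bound holds since $u^{-j}\Prob\{\mathrm{Poisson}(u)\ge j\}$ is decreasing in $u$.

If only the weak law holds, then $\E(Y_\alpha\mid\mathcal F_\alpha)\to0$ in $L^1$. Every sequence $\alpha_n\to\infty$ has a subsequence along which this convergence, for all rational $z$, and the convergence of $N_\alpha/\E N_\alpha$ hold almost surely. The same argument gives $c_{\alpha,j}\to0$ along that subsequence. \qed

\section{Integral test and sufficient conditions}\label{sec:rv}

\subsection{Statement of the results}

When $\sigma>0$, only single hubs matter, and Theorem~\ref{th:main} takes a much simpler form.

\begin{theorem}[Integral test]\label{th:test}
Suppose that Assumption~\ref{A:rv} holds with $\sigma\in(0,1]$, and let
\[
I=\int_1^\infty|\{h_\alpha>1\}|\,d\alpha .
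\]
\begin{itemize}
\item[(a)] If $I<\infty$, then $N_\alpha\sim\E N_\alpha$ almost surely. If $I=\infty$, then $\limsup N_\alpha/\E N_\alpha=\infty$ almost surely.
\item[(b)] Let $\sigma<1$, and let $r(y)$ solve $r=\int_r^\infty W(x,y)\,dx$. Then $I<\infty$ if and only if \eqref{eq:test} holds. In that case, almost surely, for all $j\ge1$,
\[
N_\alpha\sim\Gamma(1-\sigma)\alpha^{1+\sigma}\ell(\alpha),\qquad\frac{N_{\alpha,j}}{N_\alpha}\to\frac{\sigma\Gamma(j-\sigma)}{j!\,\Gamma(1-\sigma)}.
\]
\item[(c)] Let $\sigma<1$. Then $N_\alpha/\E N_\alpha\to1$ in probability if and only if $|\{r>t\}|=o(\mu(t))$ as $t\to\infty$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:suff}
Each of the following conditions implies that $N_\alpha\sim\E N_\alpha$ almost surely.
\begin{itemize}
\item[(i)] Assumption~\ref{A:rv} holds with $\sigma\in[0,1)$ and, whenever $\mu(x)$ is small enough,
\begin{equation}\label{eq:log}
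\nu(x,x)\le\frac{C\mu(x)}{\{\log(1/\mu(x))\}^{\gamma}},
\end{equation}
for some $\gamma>\gamma_\sigma:=\max\{1,\sigma/(1-\sigma)\}$.
\item[(ii)] Assumption~\ref{A:rv} holds with $\sigma\in(0,1)$, and $\int\mu^p<\infty$ for some $p>1/\sigma$.
\item[(iii)] There are $t_0>0$ and an integrable function $u$ such that $W(x,y)\le\mu(x)u(y)$ whenever $\mu(x)\le t_0$ and $y\ne x$.
\end{itemize}
\end{corollary}

The inequality in \eqref{eq:CPR} with any $a>1/2$ implies \eqref{eq:log} for every $\gamma$. Condition (ii) involves only the marginal $\mu$, and condition (iii) needs no regular variation. For every $\sigma\in(0,1)$, Section~\ref{sec:expower} shows that (i) fails with $\gamma=\gamma_\sigma$ and that the threshold $1/\sigma$ in (ii) cannot be lowered.

\subsection{Proof of Theorem~\ref{th:test}}

(a) Since $\Phi$ is increasing and regularly varying with positive index, there is an integer $d\ge1$ such that $\Phi(2^d\alpha)\ge2\Phi(\alpha)$ for all $\alpha\ge1$. Hence $h_{2^d\alpha}\le h_\alpha/2$, and
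\begin{equation}\label{eq:scale}
\rho_{\eps/2}(2^d\alpha)\le2^d\rho_\eps(\alpha),\qquad\Sigma(\eps/2)\le4d/\eps+2^d\,\Sigma(\eps).
\end{equation}
So neither the finiteness of $\Sigma(\eps)$ nor the property $\rho_\eps(\alpha)\to0$ depends on $\eps$. By the monotonicity of $h_\alpha$, $\Sigma(\eps)$ is finite if and only if $\int_1^\infty|\{h_\alpha>\eps\}|\,d\alpha$ is finite.

Suppose that $I<\infty$. Iterating \eqref{eq:scale} gives $\Sigma(\eps/m)=O(m^{d+1})$ as $m\to\infty$. Assumption~\ref{A:up} then follows from \eqref{eq:qrho}, so Lemma~\ref{lem:light} applies. In \eqref{eq:split} we have $0\le U\le2$. For $K$ large, the last term there is therefore at most $2\Phi(s)\le\eps\Phi(Ks)$ in absolute value. This replaces Lemma~\ref{lem:heavy}, and the strong law follows as at the end of Section~\ref{sec:suff}.

Suppose that $I=\infty$, so that $\Sigma(M)=\infty$ for every $M$. The sets $(2^{k-1},2^k]\times\{h_{2^k}>M\}$ are disjoint, and their measures $\rho_M(2^k)/2$ are finite with infinite sum. Almost surely, infinitely many of them contain a point of the Poisson process. For each such $k$, $V_{2^k}\ge M\Phi(2^k)$. The proof of Lemma~\ref{lem:dec} then gives $\limsup N_\alpha/\E N_\alpha\ge M$. Loops do not change this, by Lemma~\ref{lem:loops} and $\Phi(\alpha)\to\infty$.

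(b) Let $x_\alpha=\mu^{-1}(1/\alpha)$, so that $L_\alpha=(x_\alpha,\infty)$ up to a null set. Then
\begin{equation}\label{eq:rh}
\{r>x_\alpha\}=\{h_\alpha>x_\alpha/\Phi(\alpha)\},\qquad x_\alpha/\Phi(\alpha)\to1/\Gamma(1-\sigma).
\end{equation}
Since the threshold is irrelevant, $I<\infty$ if and only if $\int^\infty|\{r>x_\alpha\}|\,d\alpha<\infty$. For $t\ge1$, the measure of $\{\alpha:x_\alpha<t\}$ lies between $1/\mu(t/2)$ and $1/\mu(t)$, and these two bounds are comparable. Moreover $|\{r>1\}|<\infty$, because $r\le\mu$. Fubini's theorem now gives the equivalence with \eqref{eq:test}. The asymptotic formulas follow from Theorem~\ref{th:main}(c) and \eqref{eq:means}.

(c) Assumption~\ref{A:weak} implies $\rho_\eps(\alpha)\to0$. Conversely, suppose that $\rho_\eps(\alpha)\to0$ and fix $R>1$. Splitting the light parameters between $H_{R\alpha}$ and $L_{R\alpha}$ and using \eqref{eq:basic},
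\[
\alpha\int_{\{h_\alpha>\eps\}}h_\alpha\le\frac{\rho_\eps(\alpha)|H_{R\alpha}|+\alpha\int_{L_{R\alpha}}\mu}{\Phi(\alpha)}\le2\Big\{\rho_\eps(\alpha)+\frac1R\Big\}\frac{\Phi(R\alpha)}{\Phi(\alpha)}\to2R^{\sigma-1}.
\]
Letting $R\to\infty$ gives Assumption~\ref{A:weak}. By \eqref{eq:rh}, the weak law is thus equivalent to $\alpha|\{r>x_\alpha\}|\to0$. This is the stated condition, because $x_{1/\mu(t)}\le t$, and $\mu(t)\le1/\alpha$ for $t>x_\alpha$. \qed

\subsection{Proof of Corollary~\ref{cor:suff}}

(i) Take $\tau\in(\max(\sigma,1/2),1)$. Potter's bound \citep[Theorem 1.5.6]{BGT} gives $\Phi(R\alpha)\le C'R^\tau\Phi(\alpha)$ for $R,\alpha\ge1$. Let $R=(\log\alpha)^{\gamma/\tau}$, and divide $\R_+$ into $H_{\sqrt\alpha}$, $L_{R\alpha}$ and the remaining set $S$.

The non-negative variables $|H_{\sqrt\alpha}|-F_{H_{\sqrt\alpha}}(\eta_\alpha)$ and $F_{L_{R\alpha}}(\eta_\alpha)$ have means at most $2e^{-\sqrt\alpha}\Phi(\alpha)$ and $2C'R^{\tau-1}\Phi(\alpha)$, respectively. For $S$, we use \eqref{eq:poincare}, Minkowski's inequality and $\E\pi_x^2\le e^{-\alpha\mu(x)}$:
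\begin{align*}
\{\var F_S(\eta_\alpha)\}^{1/2}&\le\int_S\{\alpha\nu(x,x)e^{-\alpha\mu(x)}\}^{1/2}dx\\
&\lesssim(\log\alpha)^{-\gamma/2}\Big(|H_\alpha|+\sum_{0\le i\le\log_2R}2^{-i/2}|H_{2^{i+1}\alpha}|\Big)\\
&\lesssim(\log\alpha)^{-\gamma/2}R^{\tau-1/2}\Phi(\alpha)=R^{(\tau-1)/2}\Phi(\alpha).
\end{align*}
By the Markov and Chebyshev inequalities, for every $\eps>0$,
\begin{equation}\label{eq:rate}
\Prob\{|V_\alpha/\Phi(\alpha)-1|>\eps\}\lesssim(\log\alpha)^{-\gamma(1-\tau)/\tau}.
\end{equation}
As $\gamma>\gamma_\sigma$, we can choose $\tau$ with $\gamma(1-\tau)/\tau>1$. The bound is then summable along every geometric sequence, and we conclude as in Section~\ref{sec:suff}.

(ii) We have $r\le\mu$ and $1/\mu(t)\lesssim t^p$, so \eqref{eq:test} holds.

(iii) For $\alpha\ge1/t_0$, \eqref{eq:basic} gives $h_\alpha\le2u/\alpha$. Since $\sum_k2^k|\{u>\eps2^{k-1}\}|\le(4/\eps)\int u$, we get $\Sigma(\eps)=O(1/\eps)$. Assumption~\ref{A:up} follows from \eqref{eq:qrho}. If $C_\alpha(A)$ is non-empty, then \eqref{eq:cut} gives $|A|\ge t_0/2$ or $\int_Au\ge1/2$. In both cases $|A|$ is bounded below by a positive constant. So $\kappa_\eps(\alpha)\gtrsim\alpha$, and Assumption~\ref{A:low} holds. \qed

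\section{Related work and Discussion}\label{sec:rel}

Convergence in probability was first obtained by \citet[Section 6]{VR15}, under \eqref{eq:CPR} with $a=1$ and smoothness conditions on $\mu$. They left open which of their assumptions are necessary. \citet{CPR} obtained almost sure convergence, and \citet{NRSV} work under essentially the same condition \eqref{eq:CPR} to estimate $\sigma$. These papers bound the variance of the counts. The variance is sensitive to hubs that are too rare ever to be seen, which is why it does not give a sharp condition. By contrast, the number of edges obeys a strong law for every integrable graphon \citep{BCCH}.

The functional $V_\alpha$ generalises the number of occupied boxes in the infinite urn scheme, for which the strong law always holds \citep{Karlin,GHP}. The difference is that one point can now cover a set of arbitrarily large measure. Working along dyadic blocks is classical for sums of independent variables; see \citet{Nagaev} for the exact criterion in that setting. The infimum over $B$ and Assumption~\ref{A:low} account for the non-linearity of $V_\alpha$.

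The exponential bound in Lemma~\ref{lem:light} rests on the inequality of \citet{Wu}. Steps 3 and 4 of the necessity proof are a converse to that bound for coverage functionals. Describing a lower tail through the cheapest reduction of the intensity is in the spirit of \citet{KS}. Identity \eqref{eq:sampling} comes from the sampling invariance of \citet{VR19}, and it is the basis of the estimator of \citet{NRSV}.

One part of the theorem of \citet{CPR} is not extended here. For $\sigma=1$ and $j\ge2$, we have $\E\Nt_{\alpha,j}=o(\E N_\alpha)$. Theorem~\ref{th:main}(c) then gives $N_{\alpha,1}\sim N_\alpha$ and $\Nt_{\alpha,j}=o(N_\alpha)$. It does not give the finer relation $\Nt_{\alpha,j}\sim\E\Nt_{\alpha,j}$, which they state under \eqref{eq:CPR} with $a=1$.

\section{Examples}\label{sec:ex}

\subsection{Model of Caron and Fox}

The model of \citet{CF} has $W(x,y)=1-e^{-2f(x)f(y)}$ for $x\ne y$. Suppose that $0<\bar f=\int f<\infty$. The marginal $\mu(x)$ is an increasing function of $f(x)$, equivalent to $2\bar ff(x)$ as $f(x)\to0$. Hence $W(x,y)\le2\mu(x)f(y)/\bar f$ when $\mu(x)$ is small. By Corollary~\ref{cor:suff}(iii), the strong law holds with no further condition on $f$.

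This is not covered by \eqref{eq:CPR}. In the sparse case, Fatou's lemma shows that \eqref{eq:CPR} with $a=1$ forces $\int f^2<\infty$. If $f(x)=1/(x\log^2x)$ near zero, then $\nu(x,x)\gtrsim\mu(x)/\log^2\mu(x)$ as $\mu(x)\to0$, and \eqref{eq:CPR} fails for every $a>1/2$.

\subsection{Power-law graphs without a strong law}\label{sec:expower}

Fix $\sigma\in(0,1)$, $\beta\ge0$ and $\zeta\ge\beta(1-\sigma)/\sigma$. Put
\[
b(x)=(\log x)^{-\beta},\qquad c(x)=x^{-1/\sigma}(\log x)^{\beta/\sigma-\zeta}.
\]
Take $x_0\ge e$ so large that $c$ is decreasing and at most one on $[x_0,\infty)$. Let $W=1$ on $[0,x_0)^2$, $W=0$ on $[x_0,\infty)^2$, and
\[
W(x,y)=W(y,x)=\tfrac12\{x^{-1/\sigma}+b(x)\ind{y\le c(x)}\},\qquad y<x_0\le x .
\]
For $x\ge x_0$,
\[
\mu(x)=\tfrac12x^{-1/\sigma}\{x_0+(\log x)^{\beta(1-\sigma)/\sigma-\zeta}\}.
\]
So $W$ is integrable and Assumption~\ref{A:rv} holds. If $x\ge x_0$ and $y\le c(2x)$, integrating over $[x,2x]$ shows that $r(y)\ge xb(2x)/2$. It follows that
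\[
|\{r>t\}|\gtrsim t^{-1/\sigma}(\log t)^{-\zeta}.
\]

Take first $\beta=\zeta=0$. By Theorem~\ref{th:test}(c), even the weak law fails. Hence Assumption~\ref{A:rv} alone is not sufficient. Here $\mu(y)\lesssim y^{-\sigma}$ near zero, so $\int\mu^p<\infty$ for all $p\in[1,1/\sigma)$.

Take next $\zeta=1$. The integral \eqref{eq:test} diverges, so $\limsup N_\alpha/\E N_\alpha=\infty$ almost surely. We have $\nu(x,x)\lesssim x^{-2/\sigma}+b(x)^2c(x)$. Thus \eqref{eq:log} holds with $\gamma=1$ if $\beta=0$, and with $\gamma=\sigma/(1-\sigma)$ if $\beta=\sigma/(1-\sigma)$. The strong law can therefore fail at $\gamma=\gamma_\sigma$. In both cases the weak law holds, by \eqref{eq:rate}.

\subsection{Almost dense graphs}\label{sec:exzero}

We give two graphons with $\sigma=0$ for which $\Sigma(\eps)<\infty$ for every $\eps$, but the strong law fails. The first violates only Assumption~\ref{A:up}, and the second only Assumption~\ref{A:low}.

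Both have the following structure. For $n\ge n_0$, with $n_0$ large, take disjoint sets $A_n$ and $P_n$ with $|A_n|\le a_n=2^{-n^2}$ and $|P_n|=2^n$. The graphon vanishes outside the sets $A_n\times P_n$ and their mirror images, and $\mu\ge1$ on $A_n$. Each $P_n$ is divided into $J_n\to\infty$ parts $P_{n,i}$ of equal measure. On each part $\mu$ is a constant in $[a_n/n,a_n]$, and these constants differ by factors of at least two. After arranging the sets in decreasing order of $\mu$, Assumption~\ref{A:rv} holds with $\sigma=0$.

We say that $\alpha$ is in period $n$ if $\alpha a_n\in[2^{-n},2^n)$. The periods tile a half-line, and period $n$ contains $2n$ powers of two. In period $n$, for $n$ large,
\[
\Phi(\alpha)\asymp2^n,\qquad \alpha\mu\ge2^{n-1}/n\ \text{ on }\bigcup_{n'<n}P_{n'},\qquad\alpha\sum_{n'>n}|A_{n'}|\le2^{-n}.
\]
In particular, $h_\alpha$ vanishes outside $\bigcup_{n'\ge n}A_{n'}$.

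\paragraph{Early hubs.}
Let $J_n=\lfloor\sqrt{\log n}\rfloor$. Let $A_n$ be a disjoint union of sets $A_{n,i}$ of measure $2^{-i}a_n$, $1\le i\le J_n$. Put $W=1$ on each $A_{n,i}\times P_{n,i}$, and $W=0$ on the rest of $A_n\times P_n$.

In period $n$ we have $h_\alpha\lesssim1/J_n$ on $A_n$. Hence $\rho_\eps(\alpha)\le2^{-n}$ eventually, and $\Sigma(\eps)<\infty$. A subset of $H_\alpha$ of measure $\eps\Phi(\alpha)$ contains a point with $\alpha\mu\ge2^{cJ_n}$, for some $c=c(\eps)>0$. By \eqref{eq:cut}, $\kappa_\eps(\alpha)/\log n\to\infty$, so Assumption~\ref{A:low} holds.

Now take $\alpha=1/a_n$ and a small fixed $\eps$. If $|B|\le\eps\Phi(\alpha)$, some $P_{n,i}$ has at least half of its measure outside $B$, and then $h_\alpha^B>\eps/J_n$ on $A_{n,i}$. The term $m=J_n$ gives
\[
q_\eps(\alpha)\ge(2^{-J_n}/J_n)^{J_n}\ge1/n
\]
for large $n$. Thus Assumption~\ref{A:up} fails.

\paragraph{Late hubs.}
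Let $K_1=1$, $K_{i+1}=K_ie^{4K_i}$, $J_n=\max\{i:K_i\le\log n\}$ and $m_i=(\log n)/K_i$. Take $|A_n|=a_n$, and put $W=1/m_i$ on $A_n\times P_{n,i}$.

In period $n$, the light parts of $P_n$ are $P_{n,1},\dots,P_{n,l}$ for some $l\ge0$, and $\alpha a_n\le m_l$ if $l\ge1$. Choose $B=P_{n,l}$, or $B=\emptyset$ if $l=0$. On $A_n$, the function $h_\alpha^B$ vanishes if $l\le1$, and it is $O(1/(J_nm_{l-1}))$ otherwise. So for large $n$, the set $\{h_\alpha^B>\eps/m\}$ meets $A_n$ only if $l\ge2$ and $m\ge m_{l-1}$. The corresponding terms of $q_\eps(\alpha)$ are at most
\[
(2m_l/m_{l-1})^{m_{l-1}}=2^{m_{l-1}}n^{-4}\le n^{-3}.
\]
The other terms are at most $2^{-n}$. Hence Assumption~\ref{A:up} holds, and $\Sigma(\eps)<\infty$ by \eqref{eq:qrho}.

Finally, let $\alpha$ be the power of two with $\frac12\log n<\alpha a_n\le\log n$. Then $C_\alpha(A_n)\supset P_n\setminus P_{n,1}$, so $\kappa_\eps(\alpha)\le\log n$ for a small fixed $\eps$. Thus Assumption~\ref{A:low} fails.

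\section{Conclusion}

We have characterised the weak and strong laws of large numbers for the number of nodes of every integrable graphex process, and shown that they carry over to the degree counts. In the power-law regime, the strong law can only fail because of single hubs, and one integral decides whether it does. In the almost dense regime, it can also fail because groups of hubs arrive early or late. Two questions remain. The first is the exact condition for $\Nt_{\alpha,j}\sim\E\Nt_{\alpha,j}$ when $\sigma=1$ and $j\ge2$. The second is to decide when the proportions $N_{\alpha,j}/N_\alpha$ converge although $N_\alpha$ is not concentrated.

\appendix

\section{Technical Lemma}

\begin{lemma}\label{lem:loops}
Let $\Nt^\circ_{\alpha,j}$ be the number of nodes of degree at least $j$ after all loops are deleted, and let $c=\int_{\{\mu=0\}}W(x,x)\,dx$. Then, almost surely and in expectation,
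\[
\Nt_{\alpha,j}-\Nt^\circ_{\alpha,j}=c\alpha\ind{j=1}+o(\alpha).
\]
In particular, $\E N_\alpha\asymp\alpha\Phi(\alpha)$, and deleting the loops changes the centred counts by $o(\E N_\alpha)$ almost surely.
\end{lemma}

\begin{proof}
The difference counts the points with $\theta_i\le\alpha$ that have a loop and exactly $j-1$ other neighbours. The looped points with $\mu(\vartheta_i)=0$ arrive at rate $c$, and almost surely have no other neighbour.

The remaining points contribute $\alpha\int_{\{\mu>0\}}W(x,x)\Prob\{\mathrm{Poisson}(\alpha\mu(x))=j-1\}\,dx$ on average. This is $o(\alpha)$ by dominated convergence.

For the almost sure statement, fix $t>0$. Consider the looped points with $\theta_i>t$ and $\mu(\vartheta_i)>0$ that have fewer than $j$ neighbours with label at most $t$. Given $\eta_t$, they arrive according to a Poisson process whose rate $\Lambda_t$ satisfies
\[
\E\Lambda_t=\int_{\{\mu>0\}}W(x,x)\,\Prob\{\mathrm{Poisson}(t\mu(x))<j\}\,dx\to0\quad\text{as }t\to\infty .
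\]
Only finitely many looped points have $\theta_i\le t$. So the remaining contribution, divided by $\alpha$, has upper limit at most $\inf_{t\in\mathbb N}\Lambda_t=0$ almost surely.
\end{proof}

\section{Background on Poisson functionals}

Let $\eta$ be a Poisson process with $\sigma$-finite intensity measure $\Lambda$. The first three results can be found in \citet[Chapters 4, 18 and 20]{LP}.

\paragraph{Mecke formula.} For $G\ge0$, $\E\sum_{y\in\eta}G(y,\eta)=\int\E G(y,\eta+\delta_y)\Lambda(dy)$. The analogous formula holds for sums over pairs of distinct points.

\paragraph{Poincar\'e inequality.} For a square-integrable functional $G$,
\begin{equation}\label{eq:poincare}
\var\,G(\eta)\le\int\E(D_yG)^2\Lambda(dy).
\end{equation}

\paragraph{Harris inequality.} Two bounded functionals that are increasing under the addition of points have non-negative covariance.

\paragraph{Exponential inequality.} Suppose that $0\le D_yG\le g(y)$ and $0\le G(\eta)\le\sum_{y\in\eta}g(y)$, where $g$ is bounded and $\Lambda$-integrable. Then for $\lambda>0$,
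\begin{equation}\label{eq:bennett}
\log\E e^{\pm\lambda(G-\E G)}\le\int(e^{\lambda g}-1-\lambda g)\,d\Lambda .
\end{equation}
This follows by Herbst's argument from the inequality of \citet{Wu},
\[
\E(Ye^Y)-\E e^Y\log\E e^Y\le\E\Big\{e^Y\int\psi(D_yY)\Lambda(dy)\Big\},\qquad\psi(u)=ue^u-e^u+1 .
\]
Indeed, $G$ has all exponential moments, and $\psi(\pm tD_yG)\le\psi(tg(y))$ for $t>0$. Taking $Y=\pm tG$ gives
\[
\frac d{dt}\Big\{\frac1t\log\E e^{\pm tG}\Big\}\le\frac1{t^2}\int\psi(tg)\,d\Lambda=\frac d{dt}\Big\{\frac1t\int(e^{tg}-1-tg)\,d\Lambda\Big\},
\]
and it remains to integrate over $(0,\lambda)$.

\paragraph{Kochen--Stone lemma.} For any events $\Gamma_k$ with $\sum_k\Prob(\Gamma_k)=\infty$, \citet{KoSt} show that
\begin{equation}\label{eq:KS}
\Prob(\Gamma_k\text{ infinitely often})\ge\limsup_n\frac{\{\sum_{k\le n}\Prob(\Gamma_k)\}^2}{\sum_{j,k\le n}\Prob(\Gamma_j\cap\Gamma_k)} .
\end{equation}

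\end{document}
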